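\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\pO}{\partial\Omega}
\newcommand{\onz}{\overline{n_0}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tme}{T_{max,\eps}}
\begin{document}
\title{Density bounds and large time behavior in the three-dimensional
chemotaxis-Navier-Stokes system with nonlinear diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
This paper concerns the chemotaxis-Navier-Stokes system
\[
\left\{\begin{array}{rcl}
n_t+u\cdot\nabla n&=&\nabla\cdot(D(n)\nabla n)-\nabla\cdot(nS(x,n,c)\nabla c),\\
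c_t+u\cdot\nabla c&=&\Delta c-nf(c),\\
u_t+(u\cdot\nabla)u&=&\Delta u-\nabla P+n\nabla\phi,\qquad \nabla\cdot u=0,
\end{array}\right.
\]
in a smoothly bounded domain $\Omega\subset\R^3$, where $D(n)\ge k_Dn^{m-1}$ for $n\ge1$.
The existing boundedness theory for large data omits the term $(u\cdot\nabla)u$, because it needs
more regularity of $u$ than the Navier-Stokes equations are known to provide.

\smallskip\noindent
We show that the cell density can be bounded without such regularity.
For constant sensitivity and $f(c)=c$, and for a larger class of coefficients, we prove that if
\[
m>\frac{13}{12},
\]
then regular initial data of any size give rise to a global weak solution with
$n\in L^\infty((0,\infty);L^p(\Omega))$ for every finite $p$.
If $D(n)=mn^{m-1}$ with $m\ge2$, then $n$ is bounded in $\Omega\times(0,\infty)$.
Both statements hold whether or not the fluid develops singularities.

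\smallskip\noindent
The proof combines functionals that are invariant under incompressible transport with a commutator
estimate, which bounds oxygen consumption at high densities by the viscous dissipation of the fluid.
As consequences, the Caffarelli-Kohn-Nirenberg theorem applies to $u$, and the solution converges
to $(\onz,0,0)$ as $t\to\infty$.
\end{abstract}

\section{Introduction}

We study the system
\begin{equation}\label{0}
\left\{\begin{array}{rcll}
n_t+u\cdot\nabla n&=&\nabla\cdot\big(D(n)\nabla n\big)-\nabla\cdot\big(nS(x,n,c)\nabla c\big),\quad&x\in\Omega,\ t>0,\\[1mm]
c_t+u\cdot\nabla c&=&\Delta c-nf(c),&x\in\Omega,\ t>0,\\[1mm]
u_t+(u\cdot\nabla)u&=&\Delta u-\nabla P+n\nabla\phi,\qquad\nabla\cdot u=0,&x\in\Omega,\ t>0,
\end{array}\right.
\end{equation}
in a bounded domain $\Omega\subset\R^3$. It describes bacteria of density $n$ which swim toward oxygen
of concentration $c$, consume it, and by their weight drive a fluid with velocity $u$ and pressure $P$
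(\cite{Tuval}). Diffusion of porous medium type was introduced into this model in \cite{DiFLM}, and
matrix-valued sensitivities are suggested by \cite{XO}. The prototype is
\begin{equation}\label{proto}
D(n)=mn^{m-1},\qquad S\equiv\chi I\ \mbox{ with a constant }\chi>0,\qquad f(c)=c .
\end{equation}
A central question is whether the cell density can become unbounded.

\medskip\noindent
{\bf Boundedness in the Stokes approximation.}\quad
If $(u\cdot\nabla)u$ is dropped, this question is by now well understood.
Locally bounded solutions were found for $m>\frac87$ in \cite{TW13}.
Winkler \cite{W15} obtained global boundedness and stabilization for $m>\frac76$ and arbitrary
bounded $S$, and his paper is the starting point of ours.
For (\ref{proto}), the range was extended to $m>\frac98$ in \cite{W18} and to $m>1$ in \cite{Jin}.
Matrix-valued $S$ and very weak enhancement of diffusion are treated in \cite{W22}.
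Recently, Shi, Wang and Yang \cite{SWY} proved global regularity in $\R^3$ for (\ref{proto}) with $m=1$.

All these works use the regularity of Stokes flows. In \cite{W15}, for instance, the estimate of
$\io n^p$ is coupled to one of $\io|\nabla c|^{2q}$ with large $q$. This produces the term
$\io|\nabla c|^{2q}|\nabla u|$, which is controlled through a bound for $\nabla u$ in
$L^\infty((0,\infty);L^7(\Omega))$.

\medskip\noindent
{\bf The Navier-Stokes case.}\quad
For the full system, a bound of this kind would imply global regularity for the
Navier-Stokes equations. The large-data theory is accordingly one of weak solutions.
For linear diffusion, these were constructed in \cite{W16} and shown to become smooth eventually in
\cite{W17}. For $m\ge\frac23$ they were constructed by Zhang and Li \cite{ZL}, with bounds for $n$ in
$L^\infty((0,\infty);L\log L(\Omega))$ and in $L^{m+2/3}_{loc}(\bar\Omega\times[0,\infty))$.
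We are not aware of any value of $m$ for which, in the case (\ref{proto}) and for large data, $n$ has
been shown to be bounded, or to be bounded in all $L^p$ spaces.

The purpose of this paper is to prove such bounds. They show that the absence of chemotactic
collapse can be established independently of the regularity problem for the fluid.

\medskip\noindent
{\bf Main results.}\quad
Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary; convexity is not needed.
We supplement (\ref{0}) with
\begin{equation}\label{0b}
\big(D(n)\nabla n-nS(x,n,c)\nabla c\big)\cdot\nu=0,\quad \partial_\nu c=0,\quad u=0
\quad\mbox{on }\pO,\qquad (n,c,u)|_{t=0}=(n_0,c_0,u_0),
\end{equation}
where
\begin{equation}\label{init}
\left\{\begin{array}{l}
0\le n_0\in C^\alpha(\bar\Omega)\mbox{ for some }\alpha>0,\quad n_0\not\equiv0,\qquad
0\le c_0\in W^{1,\infty}(\Omega),\\[1mm]
u_0\in W^{2,2}(\Omega;\R^3)\cap W^{1,2}_0(\Omega;\R^3),\quad\nabla\cdot u_0=0 .
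\end{array}\right.
\end{equation}
We write $\onz:=\frac1{|\Omega|}\io n_0$. Throughout, we assume that with some $k_D>0$ and $m>1$,
\begin{equation}\label{D}
D\in C^0([0,\infty))\cap C^2((0,\infty)),\qquad D>0\mbox{ on }(0,\infty),\qquad
D(n)\ge k_Dn^{m-1}\ \mbox{ for }n\ge1,
\end{equation}
and that
\begin{equation}\label{f}
0\le f\in C^1([0,\infty)),\qquad f(0)=0,\qquad\phi\in W^{2,\infty}(\Omega).
\end{equation}
The sensitivity $S\in C^2(\bar\Omega\times[0,\infty)^2;\R^{3\times3})$ may be any matrix at moderate
densities. We require that there is $\chi\in C^2([0,\infty))$ with
\begin{equation}\label{S}
\chi'\le0\qquad\mbox{and}\qquad S(x,n,c)\to\chi(c)I\ \mbox{ as }n\to\infty,
\mbox{ locally uniformly in }(x,c)\in\bar\Omega\times[0,\infty).
\end{equation}
This covers constant sensitivities of either sign, the receptor law $\chi(c)=(1+c)^{-2}$, and all
matrix-valued sensitivities that tend to zero at large densities, however slowly.

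\begin{theo}\label{theo1}
Assume (\ref{D}), (\ref{f}), (\ref{S}) and one of the following conditions:
\begin{itemize}
\item[(a)] $m>\frac{13}{12}$, \ $f>0$ on $(0,\infty)$, \ and \ $\liminf_{c\searrow0}f(c)/c^2>0$;
\item[(b)] $m>\frac76$;
\item[(c)] $m>1$ and $\chi(0)\le0$.
\end{itemize}
Then for all data satisfying (\ref{init}), the problem (\ref{0}), (\ref{0b}) has a global weak solution
in the sense of Definition \ref{defi} such that for each $p\in[1,\infty)$ there is $C(p)>0$ with
\begin{equation}\label{Lp}
\|n(\cdot,t)\|_{L^p(\Omega)}\le C(p)\qquad\mbox{for all }t>0 .
\end{equation}
In the cases (b) and (c), the constant $C(p)$ does not depend on $u_0$ or $\phi$.
\end{theo}

Under a convexity condition, (\ref{Lp}) extends to $p=\infty$.

\begin{theo}\label{theo2}
In the situation of Theorem \ref{theo1}, suppose that $D(n)=k_Dn^{m-1}$ and $S(x,n,c)=\chi(c)I$ for all
sufficiently large $n$, and that
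\begin{equation}\label{conv}
m\ge2\qquad\mbox{or}\qquad\chi'<0\mbox{ on }[0,\infty).
\end{equation}
Then the solution from Theorem \ref{theo1} satisfies $n\in L^\infty(\Omega\times(0,\infty))$.
\end{theo}

For the prototype (\ref{proto}), the density thus stays bounded in every $L^p(\Omega)$ with finite $p$
if $m>\frac{13}{12}$, and in $L^\infty(\Omega)$ if $m\ge2$.
By (\ref{Lp}), the buoyancy force is so regular that the classical partial regularity theory of the
Navier-Stokes equations applies unchanged.

\begin{cor}\label{cor}
For the solution from Theorem \ref{theo1} there is a relatively closed set
$\Sigma\subset\Omega\times(0,\infty)$ of vanishing one-dimensional parabolic Hausdorff measure outside
which $u$ and $\nabla c$ are locally bounded.
\end{cor}

Finally, these solutions stabilize.

\begin{theo}\label{theo3}
If in addition to the assumptions of Theorem \ref{theo1} we have $f>0$ on $(0,\infty)$, then the solution
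constructed there satisfies, for every finite $p$,
\[
n(\cdot,t)\to\onz\ \mbox{ in }L^p(\Omega),\qquad c(\cdot,t)\to0\ \mbox{ in }L^\infty(\Omega),\qquad
u(\cdot,t)\to0\ \mbox{ in }L^2(\Omega)\qquad\mbox{as }t\to\infty .
\]
\end{theo}

These results do not contain those for the Stokes system. We do not treat arbitrary bounded matrices $S$.
For (\ref{proto}) we leave open both (\ref{Lp}) when $m\le\frac{13}{12}$ and its $L^\infty$
version when $m<2$.

\medskip
The proof of Theorem \ref{theo1} never differentiates the equation for $c$. It has two ingredients.
The first (Section \ref{sect_blind}) is a family of functionals of the form
\begin{equation}\label{funct}
\io F_q(n)+\io n^qg(c),\qquad\mbox{where }F_q''(n)=D(n)n^{q-2}\mbox{ for large }n,
\end{equation}
whose evolution does not involve $u$. The second summand is of lower order than the first. Nevertheless,
for a suitable $g$ it makes the quadratic form generated by diffusion and taxis positive at large
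densities, for every $q>1$ and without any smallness condition. The price is a term $\io n^{q+1}f(c)$ of
unfavorable sign. This can be absorbed once $n$ is known to be bounded in $L^{p_0}(\Omega)$ for some
$p_0>\frac32(3-2m)$. If $m>\frac76$, conservation of mass suffices for that.

The second ingredient (Section \ref{sect_comm}) passes this barrier. Consumption can persist in a crowded
region only if the flow keeps supplying oxygen to it. We estimate the supply to the set $\{n\approx N\}$
after mollifying the oxygen on the scale $N^{-1/2}$, which is the depth to which oxygen penetrates into this
set. The flow then enters only through a commutator, and this is small because fast diffusion keeps
$\nabla n$ small. Summation over dyadic $N$ bounds $\io n^{q+1}f(c)$ in terms of $\io|\nabla u|^2$ whenever
$q<2m-1$. This yields bounds in $L^{p_0}(\Omega)$ for all $p_0<3m-2$, and $3m-2>\frac32(3-2m)$ is
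equivalent to $m>\frac{13}{12}$.

Functionals containing products of functions of $n$ and $c$ were used in \cite{Tao} and \cite{CKL} for
small $\|c_0\|_{L^\infty(\Omega)}$, and in \cite{W22} for the Stokes system. Black \cite{Black} used the
transport-invariant quantities $\io n^{m-1}$ and $\io c^2$ to construct very weak solutions of a
Navier-Stokes system with signal production. Our treatment of the commutator follows the idea of
\cite{DL} and \cite{CET}. Theorem \ref{theo2} is proved by a De Giorgi iteration along the level sets of a
Riemann invariant of the diffusion matrix, in the spirit of the invariant regions of \cite{CCS}.

\section{Approximation by non-degenerate problems}\label{sect_approx}

For $\eps\in(0,1)$ we choose a positive $D_\eps\in C^2([0,\infty))$ with $D\le D_\eps\le D+\eps$ and
$D_\eps=D$ on $[1,\infty)$. We also choose $\rho_\eps\in C_0^\infty(\Omega;[0,1])$ with $\rho_\eps\nearrow1$
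as $\eps\searrow0$, and set
\[
S_\eps(x,n,c):=\chi(c)I+\rho_\eps(x)\big(S(x,n,c)-\chi(c)I\big).
\]
With $A$ denoting the Stokes operator in $L^2_\sigma(\Omega)$ and $Y_\eps:=(1+\eps A)^{-1}$, we consider
\begin{equation}\label{0eps}
\left\{\begin{array}{l}
n_{\eps t}+u_\eps\cdot\nabla n_\eps=\nabla\cdot J_\eps,\qquad
J_\eps:=D_\eps(n_\eps)\nabla n_\eps-n_\eps S_\eps(x,n_\eps,c_\eps)\nabla c_\eps,\\[1mm]
c_{\eps t}+u_\eps\cdot\nabla c_\eps=\Delta c_\eps-n_\eps f(c_\eps),\\[1mm]
u_{\eps t}+(Y_\eps u_\eps\cdot\nabla)u_\eps=\Delta u_\eps-\nabla P_\eps+n_\eps\nabla\phi,\qquad\nabla\cdot u_\eps=0,\\[1mm]
\partial_\nu n_\eps=\partial_\nu c_\eps=0,\quad u_\eps=0\quad\mbox{on }\pO,\qquad
(n_\eps,c_\eps,u_\eps)|_{t=0}=(n_0,c_0,u_0).
\end{array}\right.
\end{equation}
Since $S_\eps$ is scalar on $\pO$, we have $J_\eps\cdot\nu=0$ there.
The following local existence result is obtained by the usual fixed point argument; see
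\cite[Lemma 2.1]{W12} and \cite[Lemma 2.1]{ZL}.

\begin{lem}\label{lem_loc}
For each $\eps\in(0,1)$ there are $\tme\in(0,\infty]$ and a classical solution of (\ref{0eps}) with
$n_\eps\ge0$ and $c_\eps\ge0$, whose components $n_\eps,c_\eps,u_\eps$ belong to
$C^0(\bar\Omega\times[0,\tme))\cap C^{2,1}(\bar\Omega\times(0,\tme))$. If $\tme<\infty$, then
$\|n_\eps\|_{L^\infty(\Omega)}+\|c_\eps\|_{W^{1,6}(\Omega)}+\|A^{4/5}u_\eps\|_{L^2(\Omega)}$ is unbounded on
$(0,\tme)$.
\end{lem}

Until the end of Section \ref{sect_apriori} we drop the index $\eps$ on the solution and write $\|\cdot\|_p$
for the norm in $L^p(\Omega)$. All estimates are meant for $t\in(0,\tme)$. Constants are independent of $t$
and $\eps$ unless stated otherwise, and $C$ may change from line to line. We put $M:=\|c_0\|_\infty+1$. By
(\ref{S}) there is $S_1\ge1$ such that $|S_\eps|\le S_1$ on $\bar\Omega\times[0,\infty)\times[0,M]$.

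\begin{lem}\label{lem_basic}
We have $\io n=\io n_0$ and $0\le c\le M$, as well as
\begin{equation}\label{energy}
\frac d{dt}\io|u|^2+\io|\nabla u|^2\le C\|n-\onz\|_{6/5}^2 .
\end{equation}
If $\Phi\in C^1([0,\infty)\times[0,M])$ has a locally Lipschitz gradient, then
\begin{equation}\label{id}
\frac d{dt}\io\Phi(n,c)=-\io Q-\io nf(c)\Phi_c(n,c),\qquad
Q:=\nabla[\Phi_n(n,c)]\cdot J+\nabla[\Phi_c(n,c)]\cdot\nabla c .
\end{equation}
\end{lem}

\begin{proof}
The first two claims follow by integration and from the maximum principle. For (\ref{energy}) we test the
third equation by $u$, and use $\io u\cdot\nabla\phi=0$ and $\|u\|_6\le C\|\nabla u\|_2$. The identity
(\ref{id}) results from an integration by parts, because $\io u\cdot\nabla\Phi(n,c)=0$.
\end{proof}

\section{A priori estimates}\label{sect_apriori}

We fix $\theta\in C^\infty([0,\infty);[0,1])$ with $\theta=0$ on $[0,1]$ and $\theta=1$ on $[2,\infty)$. On the
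set $\{n\ge1\}$ we use the abbreviation
\[
\zeta:=\frac{D(n)\nabla n}{n},\qquad\mbox{so that}\qquad
\nabla n=\frac{n}{D(n)}\,\zeta\quad\mbox{and}\quad J=n(\zeta-S_\eps\nabla c).
\]
For $q>1$ we define
\[
F_q(s):=\int_0^s(s-\sigma)\theta(\sigma)D(\sigma)\sigma^{q-2}d\sigma
\qquad\mbox{and}\qquad
\DD_q:=\int_{\{n\ge2\}}n^q\big(|\zeta|^2+|\nabla c|^2\big).
\]

\subsection{Functionals that do not feel the flow}\label{sect_blind}

The constants in this subsection do not depend on $u$. We set $\chi_0:=\max\{\chi(0),0\}$.

\begin{lem}\label{lem_ent}
For each $q>1$ there are $\Phi_q\in C^2([0,\infty)\times[0,M])$, $\kappa>0$ and $C>0$ such that
$|\Phi_q(s,\sigma)-F_q(s)|\le C(s^q+1)$ on $[0,\infty)\times[0,M]$ and
\begin{equation}\label{ent}
\frac d{dt}\io\Phi_q(n,c)+\kappa\DD_q\le\chi_0\io n^{q+1}f(c).
\end{equation}
\end{lem}

\begin{proof}
With $N\ge2$ and $\beta>0$ to be chosen in this order, let
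\[
\Phi_q(n,c):=F_q(n)+\Psi(n)g(c)+\beta c^2,\qquad \Psi(n):=\theta\Big(\frac nN\Big)n^q,\qquad
g(c):=\frac{c^2}{2q^2M^2}-\frac1q\int_0^c\chi .
\]
Then $\Psi=0$ on $[0,N]$, and $n^j|\Psi^{(j)}(n)|\le Cn^q$ for $j=0,1,2$, with $C$ independent of $N$.
Since $g'\ge-\chi_0$, the last term in (\ref{id}) is at most $\chi_0\io n^{q+1}f(c)$. It remains to bound
$Q$ from below.

Write $\eta:=\nabla c$. Where $n\le1$ we have $Q=2\beta|\eta|^2\ge0$. Where $n\ge1$,
\begin{equation}\label{Q}
Q=\Big\{\Big(\theta(n)n^q+\frac{n^2\Psi''g}{D}\Big)\zeta+n\Psi'g'\eta\Big\}\cdot(\zeta-S_\eps\eta)
+\frac{n\Psi'g'}{D}\,\zeta\cdot\eta+(\Psi g''+2\beta)|\eta|^2 .
\end{equation}
Consider first points with $n\ge2N$. There $\Psi=n^q$, and hence
\[
Q\ge n^qQ_0-Cn^q\Big(\frac1{D(n)}+|S_\eps-\chi I|\Big)\big(|\zeta|^2+|\eta|^2\big),\qquad
Q_0:=(\zeta+qg'\eta)\cdot(\zeta-\chi\eta)+g''|\eta|^2,
\]
with $C$ independent of $N$ and $\beta$. We have $qg'+\chi=\frac{c}{qM^2}\in[0,\frac1{qM}]$, and
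$g''\ge\frac1{q^2M^2}$ because $\chi'\le0$. Therefore
\[
Q_0=|\zeta-\chi\eta|^2+(qg'+\chi)\,\eta\cdot(\zeta-\chi\eta)+g''|\eta|^2
\ge\frac12|\zeta-\chi\eta|^2+\frac{|\eta|^2}{2q^2M^2}\ge2\kappa\big(|\zeta|^2+|\eta|^2\big)
\]
for some $\kappa\in(0,\frac14)$ depending only on $q$, $M$ and $\chi$. By (\ref{D}) and (\ref{S}) we can fix
$N$ so large that $Q\ge\kappa n^q(|\zeta|^2+|\eta|^2)$ where $n\ge2N$, and that moreover $D\ge1$ and
$n^2|\Psi''g|/D\le\frac12n^q$ for $n\ge N$.

Where $1\le n\le2N$, it now follows from (\ref{Q}) that
\[
Q\ge\theta(n)n^q\Big\{\frac12|\zeta|^2-C|\zeta||\eta|-C|\eta|^2\Big\}+2\beta|\eta|^2
\ge\frac14\theta(n)n^q\big(|\zeta|^2+|\eta|^2\big),
\]
provided that $\beta$ is large enough. This proves (\ref{ent}).
\end{proof}

Next we record what the dissipation $\DD_q$ controls. Let $W_q(s):=\int_2^sD(\sigma)\sigma^{q/2-1}d\sigma$
for $s\ge2$, and $W_q(s):=0$ for $s<2$.

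\begin{lem}\label{lem_coer}
Let $q>1$ and $a:=q+2m-2$. Then
\begin{equation}\label{coer1}
\|W_q(n)\|_6^2+\|n\|_{3a}^a+\io n^q\le C(\DD_q+1)
\end{equation}
and
\begin{equation}\label{coer2}
\frac1C\io n^{q+m-1}-C\le\io\Phi_q(n,c)\le C(\DD_q+1).
\end{equation}
Moreover, for each $\delta>0$ we have $\|n\|_{6/5}^2\le\delta\DD_q+C(\delta)$.
\end{lem}

\begin{proof}
We have $\io|\nabla W_q(n)|^2\le\DD_q$. By conservation of mass, $W_q(n)\le W_q(2\onz)$ on at least half of
$\Omega$. The Sobolev-Poincar\'e inequality thus gives $\|W_q(n)\|_6^2\le C(\DD_q+1)$. Since
$W_q(s)\ge s^{a/2}/C-C$ and $a>q$, we obtain (\ref{coer1}). The last claim follows from
$\|n\|_{6/5}^2\le\|n\|_1^{3/2}\|n\|_3^{1/2}$ and $a>1$.

The left inequality in (\ref{coer2}) holds because $F_q(s)\ge s^{q+m-1}/C-C$ and $m>1$. For the right one,
note that $\sigma^{q/2-1}\le1+s^{q/2-1}$ when $2\le\sigma\le s$. Hence
$F_q(s)\le Cs+(s+s^{q/2})W_q(s)$, and
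\[
\io F_q(n)\le C+C\big(\|n\|_{6/5}+\|n^{q/2}\|_2\big)\|W_q(n)\|_6\le C(\DD_q+1).\qedhere
\]
\end{proof}

One bound of low order now implies all the others.

\begin{lem}\label{lem_cond}
Suppose that either $\chi_0=0$, or $\|n\|_{p_0}\le K$ for all $t$ and $\eps$, with some $K>0$ and some
$p_0\ge1$ satisfying
\begin{equation}\label{p0}
p_0>\frac32(3-2m).
\end{equation}
Then for each $q>1$ there is $C>0$ such that
\begin{equation}\label{cond}
\io n^{q+m-1}(\cdot,t)\le C\qquad\mbox{and}\qquad\int_0^t\DD_q\le C(t+1).
\end{equation}
\end{lem}

\begin{proof}
In the second case, the H\"older inequality and (\ref{coer1}) give
\[
\io n^{a+\frac23p_0}\le\|n\|_{3a}^a\,\|n\|_{p_0}^{\frac23p_0}\le C(\DD_q+1).
\]
Condition (\ref{p0}) says that $q+1<a+\frac23p_0$. By Young's inequality, the right-hand side of (\ref{ent})
is therefore at most $\frac\kappa2\DD_q+C$. In the first case this is trivially true. Thus
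$y:=\io\Phi_q(n,c)$ satisfies $y'+\frac\kappa2\DD_q\le C$, and by (\ref{coer2}) also
$y'+\frac1Cy+\frac\kappa4\DD_q\le C$. Together with the lower bound in (\ref{coer2}), this yields (\ref{cond}).
\end{proof}

\subsection{Controlling consumption at high densities by the viscous dissipation}\label{sect_comm}

In this subsection we assume that $f$ is as in (a). Then
\begin{equation}\label{fc}
(e^s-1)^2\le Cf(s)\qquad\mbox{for all }s\in[0,M].
\end{equation}
We need a mollifier adapted to $\Omega$. Fix a nonnegative $\psi\in C_0^\infty(B_1(0))$ which is positive on
$\overline{B_{1/2}(0)}$. For $r\in(0,1]$ and $x,y\in\bar\Omega$ let
\[
j_r(z):=r^{-3}\psi^2\Big(\frac zr\Big),\qquad\omega_r(y):=\io j_r(x-y)\,dx,\qquad
K_r(x,y):=\frac{j_r(x-y)}{\omega_r(y)} .
\]
As $\pO$ is smooth, $\frac1C\le\omega_r\le C$ and $|\nabla\omega_r|\le\frac Cr$ uniformly in $r$. The kernel
$K_r$ vanishes for $|x-y|\ge r$ and satisfies
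\begin{equation}\label{K}
\io K_r(x,y)\,dx=1,\qquad K_r\le Cr^{-3},\qquad|\nabla_xK_r|\le Cr^{-4},\qquad
|\nabla_yK_r|\le Cr^{-5/2}\sqrt{K_r}.
\end{equation}
For scalar or vector-valued $w\in W^{1,2}(\Omega)$ we measure oscillations by
\[
\OO_r[w](y):=\Big(r^{-3}\int_{\Omega\cap B_r(y)}|w(x)-w(y)|^2dx\Big)^{1/2}.
\]
Subtracting the mean of $w$, extending to $\R^3$, and using the standard estimate for translations, we see that
\begin{equation}\label{osc}
\|\OO_r[w]\|_2\le Cr\|\nabla w\|_2 .
\end{equation}
The next lemma is the key step.

\begin{lem}\label{lem_level}
There is $C>0$ with the following property. Let $L\ge1$ and $N\ge2$ be such that
$\min\{N,k_DN^{m-1}\}\ge L^2$, let $r:=L/\sqrt N$, and define
\[
\HH_N(t):=\io\io\theta^2\Big(\frac{n(x,t)}N\Big)K_r(x,y)\big(e^{c(y,t)}-1\big)\,dx\,dy .
\]
Then $0\le\HH_N\le C\,|\{n>N\}|$ and
\begin{equation}\label{level}
\HH_N'+\frac N4\int_{\{n\ge2N\}}f(c)\le\frac C{L^2}\int_{\{N<n<2N\}}\big(|\zeta|^2+|\nabla c|^2\big)
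+CL^4N^{1-2m}\io|\nabla u|^2 .
\end{equation}
\end{lem}

\begin{proof}
The bound for $\HH_N$ is clear from (\ref{K}). We put $h(s):=\theta^2(s/N)$ and
\[
v:=\theta\Big(\frac nN\Big),\qquad\gamma:=e^c-1,\qquad
\bar h(y):=\io v^2(x)K_r(x,y)\,dx,\qquad\bar\gamma(x):=\io K_r(x,y)\gamma(y)\,dy ,
\]
so that $\HH_N=\io h(n)\bar\gamma=\io\bar h\gamma$. We further abbreviate
\[
E:=\{N<n<2N\},\qquad Z^2:=\int_E\big(|\zeta|^2+|\nabla c|^2\big),\qquad d:=k_DN^{m-1},\qquad\OO:=\OO_r[v].
\]
On $E$ we have $|\nabla n|\le2N|\zeta|/d$, and $\nabla v=0$ outside $E$. Hence (\ref{osc}) gives
\begin{equation}\label{Ov}
\|\OO\|_2\le\frac{CrZ}{d}.
\end{equation}
By (\ref{0eps}), $\HH_N'=I_1+I_2+I_3$, where
\begin{align*}
I_1&:=\io h'(n)\,\bar\gamma\;\nabla\cdot J,\qquad\qquad I_2:=\io\bar h\,e^c\big(\Delta c-nf(c)\big),\\
I_3&:=-\io\io K_r(x,y)\Big\{(u\cdot\nabla v^2)(x)\,\gamma(y)+v^2(x)\,(u\cdot\nabla\gamma)(y)\Big\}\,dx\,dy .
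\end{align*}

\emph{Step 1: Motion of the cells.}
Since $J\cdot\nu=0$ on $\pO$,
\[
I_1=-\int_EJ\cdot\big(h''(n)\bar\gamma\nabla n+h'(n)\nabla\bar\gamma\big).
\]
On $E$ we have $|J|\le CN(|\zeta|+|\nabla c|)$, $|h''(n)|\le CN^{-2}$ and $|h'(n)|\le Cv/N$. Also
$\bar\gamma\le C$. Thus
\[
|I_1|\le\frac CdZ^2+CZ\|v\nabla\bar\gamma\|_2 .
\]
By (\ref{K}), $|\nabla\bar\gamma(x)|^2\le Cr^{-5}\int_{\Omega\cap B_r(x)}\gamma^2$. We multiply this by
$v^2(x)$, integrate, and use $v^2(x)\le2v^2(y)+2|v(x)-v(y)|^2$. In view of (\ref{fc}) and (\ref{Ov}) we find
\[
\|v\nabla\bar\gamma\|_2^2\le\frac C{r^2}\io\gamma^2(v^2+\OO^2)\le\frac{CN}{L^2}\io v^2f(c)+\frac C{d^2}Z^2 .
\]
As $d\ge L^2$, Young's inequality yields
\begin{equation}\label{I1}
|I_1|\le\frac N4\io v^2f(c)+\frac C{L^2}Z^2 .
\end{equation}

\emph{Step 2: Diffusion and consumption of oxygen.}
Fix $y$ and let $b:=\sqrt{\bar h(y)}$. This is the norm of $v$ in $L^2$ with respect to the probability
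measure $K_r(x,y)dx$. The triangle inequality in that space shows that $|b-v(y)|\le C\OO(y)$. In particular,
\begin{equation}\label{hbar}
\bar h\ge\tfrac12v^2-C\OO^2 .
\end{equation}
Since $\io\nabla_yK_r(x,y)dx=0$, we also obtain from (\ref{K}) and the Cauchy-Schwarz inequality that
\begin{align*}
|\nabla\bar h(y)|&=\Big|\io\big(v^2(x)-b^2\big)\nabla_yK_r(x,y)\,dx\Big|\\
&\le\frac Cr\Big(r^{-3}\int_{\Omega\cap B_r(y)}|v-b|^2\Big)^{1/2}\Big(\io(v+b)^2K_r(x,y)\,dx\Big)^{1/2}
\le\frac Cr\,\OO(y)\sqrt{\bar h(y)} .
\end{align*}
An integration by parts and Young's inequality therefore give
\[
I_2=-\io e^c\big(\nabla\bar h\cdot\nabla c+\bar h|\nabla c|^2\big)-\io e^c\,\bar h\,nf(c)
\le\frac C{r^2}\|\OO\|_2^2-\io\bar h\min\{n,N\}f(c).
\]
We insert (\ref{hbar}) and note that $\min\{n,N\}=N$ wherever $v\ne0$. Using (\ref{Ov}), $Nr^2=L^2$ and
$d\ge L^2$, we arrive at
\begin{equation}\label{I2}
I_2\le-\frac N2\io v^2f(c)+C\Big(\frac1{r^2}+N\Big)\|\OO\|_2^2\le-\frac N2\io v^2f(c)+\frac C{L^2}Z^2 .
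\end{equation}

\emph{Step 3: The commutator.}
As $u$ is solenoidal and vanishes on $\pO$,
\[
I_3=\io\io v^2(x)\gamma(y)T(x,y)\,dx\,dy,\qquad T:=u(x)\cdot\nabla_xK_r+u(y)\cdot\nabla_yK_r .
\]
For the same reason, and by the first identity in (\ref{K}), we have $\io T(x,y)dx=0$ for every $y$. We may
thus replace $v^2(x)$ by $v^2(x)-v^2(y)$ in $I_3$. Moreover,
\[
T(x,y)=\frac{(u(x)-u(y))\cdot\nabla j_r(x-y)}{\omega_r(y)}-K_r(x,y)\frac{u(y)\cdot\nabla\omega_r(y)}{\omega_r(y)} .
\]
Because $\io u(x)\cdot\nabla j_r(x-y)dx=0$, the last numerator satisfies
\[
|u(y)\cdot\nabla\omega_r(y)|=\Big|\io(u(x)-u(y))\cdot\nabla j_r(x-y)\,dx\Big|\le\frac Cr\OO_r[u](y).
\]
Now $|v^2(x)-v^2(y)|\le2|v(x)-v(y)|$, so that the Cauchy-Schwarz inequality, (\ref{osc}) and (\ref{Ov}) imply
\begin{equation}\label{I3}
|I_3|\le\frac Cr\io\OO\cdot\OO_r[u]\le\frac{Cr}{d}Z\|\nabla u\|_2
\le\frac{Z^2}{L^2}+CL^4N^{1-2m}\|\nabla u\|_2^2 .
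\end{equation}
Adding (\ref{I1}), (\ref{I2}) and (\ref{I3}), and using that $v=1$ on $\{n\ge2N\}$, we obtain (\ref{level}).
\end{proof}

\begin{lem}\label{lem_sum}
Let $q\in(1,2m-1)$ and $\delta>0$. Then there is $C>0$ such that for each $\eps$ one can find
$\HH\in C^0([0,\tme))\cap C^1((0,\tme))$ with $0\le\HH\le C\io n^q$ and
\begin{equation}\label{sum}
\HH'+\io n^{q+1}f(c)\le\delta\DD_q+C\io|\nabla u|^2+C .
\end{equation}
\end{lem}

\begin{proof}
Given $L\ge1$, choose $N_0\ge2$ with $\min\{N_0,k_DN_0^{m-1}\}\ge L^2$. Let $N_i:=2^iN_0$ and
$\HH:=4^{q+2}\sum_{i\ge0}N_i^q\HH_{N_i}$. On compact time intervals $n$ is bounded, so only finitely many
summands are nonzero there. For $s\ge2N_0$ we have
\[
\sum_{i:\,N_i<s}N_i^q\le2s^q\qquad\mbox{and}\qquad\sum_{i:\,2N_i\le s}N_i^{q+1}\ge\Big(\frac s4\Big)^{q+1},
\]
and the first inequality holds for all $s\ge0$. It gives the bound for $\HH$. Since the sets
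$\{N_i<n<2N_i\}$ are disjoint, the second inequality and (\ref{level}) yield
\[
\HH'+\int_{\{n\ge2N_0\}}n^{q+1}f(c)\le\frac C{L^2}\DD_q+CL^4\sum_{i\ge0}N_i^{q+1-2m}\io|\nabla u|^2,
\]
with $C$ independent of $L$. The series converges because $q<2m-1$. It remains to take $L$ large, and to note
that $n^{q+1}f(c)$ is bounded on $\{n<2N_0\}$.
\end{proof}

\subsection{Bounds in all $L^p$ spaces}

We now couple the above inequalities with the energy inequality for the fluid.

\begin{lem}\label{lem_first}
Let $m>1$, and let $f$ be as in (a). Then $\|n\|_p\le C(p)$ for each $p\in(m,3m-2)$.
\end{lem}

\begin{proof}
Let $q:=p-m+1\in(1,2m-1)$. Take $\kappa$ from Lemma \ref{lem_ent}, and apply Lemma \ref{lem_sum} with some
$\delta$ such that $\chi_0\delta\le\frac\kappa4$. By (\ref{ent}), (\ref{sum}) and (\ref{energy}), for
sufficiently large $\Lambda$ the function
\[
y:=\io\Phi_q(n,c)+\chi_0\HH+\Lambda\io|u|^2
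\]
satisfies $y'+\frac{3\kappa}4\DD_q+\|\nabla u\|_2^2\le C\|n\|_{6/5}^2+C$. By Lemma \ref{lem_coer}, the right-hand
side is at most $\frac\kappa4\DD_q+C$. The same lemma and the Poincar\'e inequality show that
$y\le C(\DD_q+\|\nabla u\|_2^2+1)$. Hence $y'+\frac1Cy\le C$. As $y(0)$ is bounded independently of $\eps$, so
is $y$, and the claim follows from (\ref{coer2}) and $\HH\ge0$.
\end{proof}

\begin{lem}\label{lem_all}
Under the assumptions of Theorem \ref{theo1}, the estimates (\ref{cond}) hold for every $q>1$. In the cases (b)
and (c), the constants do not depend on $u_0$ or $\phi$. Moreover, $\tme=\infty$ for all $\eps\in(0,1)$.
\end{lem}

\begin{proof}
We apply Lemma \ref{lem_cond}. In case (c) we have $\chi_0=0$. In case (b), condition (\ref{p0}) holds with
$p_0=1$. In case (a) we have $3m-2>\frac32(3-2m)$, so Lemma \ref{lem_first} provides an admissible $p_0$.

Suppose now that $\tme<\infty$, and allow constants to depend on $\eps$ and $\tme$. By (\ref{energy}),
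$\|u\|_2$ is bounded, and hence so is $\|Y_\eps u\|_\infty$. Testing the third equation in (\ref{0eps}) by $Au$
then bounds $\|\nabla u\|_2$. Thus $n\nabla\phi-(Y_\eps u\cdot\nabla)u$ is bounded in $L^2(\Omega)$, and the
variation-of-constants formula bounds $\|A^{4/5}u\|_2$ and therefore $\|u\|_\infty$. Next, smoothing estimates
for the Neumann heat semigroup give
\[
\|\nabla c(\cdot,t)\|_6\le C+C\int_0^t(t-s)^{-1/2}\big(1+\|\nabla c(\cdot,s)\|_6\big)ds,
\]
so that $\|\nabla c\|_6$ is bounded. Consequently $n_t=\nabla\cdot(D_\eps(n)\nabla n)-\nabla\cdot V$, where the
field $V:=nS_\eps\nabla c+nu$ is tangential on $\pO$ and bounded in $L^{11/2}(\Omega)$. Since
$\frac{11}2>3+2$ and $n$ is bounded in every $L^p(\Omega)$, the Moser iteration of \cite[Lemma A.1]{TW12} bounds
$\|n\|_\infty$. This contradicts Lemma \ref{lem_loc}.
\end{proof}

\subsection{A bound in $L^\infty$}

\begin{lem}\label{lem_infty}
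Under the assumptions of Theorem \ref{theo2} we have $\|n\|_\infty\le C$.
\end{lem}

\begin{proof}
Let $G(s):=\frac{k_D}{m-1}s^{m-1}-\ln s$ and $X(c):=\int_0^c\chi$. For large $s$,
\[
G'(s)=\frac{D(s)-1}s\qquad\mbox{and}\qquad\Big(\frac1{G'}\Big)'(s)=\frac{(2-m)D(s)-1}{(D(s)-1)^2}.
\]
The last expression tends to zero as $s\to\infty$, and it is negative if $m\ge2$. By (\ref{conv}) we can
therefore fix $n_1\ge2\|n_0\|_\infty+1$ such that for all $s\ge n_1$ and $c\in[0,M]$ we have
$D(s)=k_Ds^{m-1}\ge2$, $S_\eps(x,s,c)=\chi(c)I$, $D(s)\le2(m-1)G(s)$ and
\begin{equation}\label{cvx}
\chi'(c)+\chi^2(c)\Big(\frac1{G'}\Big)'(s)\le0 .
\end{equation}
For $k\ge k_*:=G(n_1)+2\max_{[0,M]}|X|+1$, define $\ell_k(c)>n_1$ by $G(\ell_k(c))=k+X(c)$. Let
\[
\Phi^k(n,c):=\int_{\ell_k(c)}^n\big(G(s)-X(c)-k\big)ds\quad\mbox{if }n>\ell_k(c),\qquad
\Phi^k(n,c):=0\quad\mbox{otherwise},
\]
and $\Omega_k(t):=\{n>\ell_k(c)\}$. On $\Omega_k(t)$ we have $w:=\Phi^k_n=G(n)-X(c)-k$ and
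$\Phi^k_c=-\chi(c)(n-\ell_k)$. Both derivatives vanish elsewhere, so (\ref{id}) applies to $\Phi^k$.
On $\Omega_k(t)$,
\[
J=\nabla n+n\nabla w,\qquad\nabla n=\frac{\nabla w+\chi\nabla c}{G'(n)},\qquad
\nabla\ell_k(c)=\frac{\chi\nabla c}{G'(\ell_k)} .
\]
When these are inserted into $Q$, the terms containing $\nabla w\cdot\nabla c$ cancel, and (\ref{cvx}) gives
\[
Q=\Big(n+\frac1{G'(n)}\Big)|\nabla w|^2
-|\nabla c|^2\int_{\ell_k}^n\Big\{\chi'(c)+\chi^2(c)\Big(\frac1{G'}\Big)'(s)\Big\}ds\ \ge\ |\nabla w|^2 .
\]
From $G'(s)\ge\frac1s$ we infer that $(n-\ell_k)_+\le nw$. Hence $\Phi^k\le nw^2$ and
\[
\frac d{dt}\io\Phi^k+\io|\nabla w|^2\le C\io n^2w .
\]
Here and below, constants do not depend on $k$. Let $\mu(k):=\sup_{t>0}|\Omega_k(t)|$. Conservation of mass
gives $\mu(k)\le\frac12|\Omega|$, and thus $\|w\|_6\le C\|\nabla w\|_2$. By Lemma \ref{lem_all},
\[
\io n^2w\le\|n^2\|_{12}\|w\|_6\,\mu(k)^{3/4}\le C\|\nabla w\|_2\,\mu(k)^{3/4},\qquad
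\io\Phi^k\le\|n\|_{3/2}\|w\|_6^2\le C\|\nabla w\|_2^2 .
\]
Since $\Phi^k(n_0,c_0)=0$, an ODE comparison shows that $\io\Phi^k\le C\mu(k)^{3/2}$ for all $t>0$.

Now let $k_*\le k_0\le k<l\le k_0+1$. On $[\ell_k,\ell_l]$ we have $G'\le D\le CG\le Ck_0$. Therefore
$\Phi^k\ge(l-k)^2/(Ck_0)$ on $\Omega_l(t)$, and
\[
\mu(l)\le\frac{Ck_0}{(l-k)^2}\,\mu(k)^{3/2}.
\]
The numbers $\mu_i:=\mu(k_0+1-2^{-i})$ thus satisfy $\mu_{i+1}\le C_1k_04^i\mu_i^{3/2}$ for some $C_1>0$. By
induction, $\mu_i\le16^{-i}\mu_0$ provided that $\mu_0\le(16C_1k_0)^{-2}$. On the other hand,
$n^{m-1}\ge k_0/C$ on $\Omega_{k_0}(t)$, so that $\mu_0\le Ck_0^{-3}$ by Lemma \ref{lem_all}. The condition on
$\mu_0$ is hence satisfied for some large $k_0$ independent of $\eps$. Then $\mu(k_0+1)=0$, which means that
$n\le\max_{[0,M]}\ell_{k_0+1}$.
\end{proof}

\subsection{A Lyapunov functional}

The last estimate provides compactness at small densities, and it also drives the stabilization. We define
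$\Theta$ and $B$ on $[0,\infty)$ by
\[
\Theta(s):=\int_0^s\frac{\min\{D(\sigma),1\}}{1+\sigma}d\sigma,\qquad
B''(s)=\frac{\min\{D(s),1\}}{(1+s)^2},\qquad B(\onz)=B'(\onz)=0 .
\]
Then $\Theta$ is strictly increasing, and $B$ is nonnegative and strictly convex.

\begin{lem}\label{lem_lyap}
We have
\begin{equation}\label{lyap}
\frac d{dt}\io\big(B(n)+S_1^2c^2+c\big)+\frac12\io|\nabla\Theta(n)|^2+\io|\nabla c|^2+\io nf(c)\le0 .
\end{equation}
\end{lem}

\begin{proof}
Since $s^2B''(s)\le D_\eps(s)$ and $B''D_\eps\ge(\Theta')^2$, Young's inequality gives
\[
B''(n)\nabla n\cdot J\ge\frac12|\nabla\Theta(n)|^2-\frac{S_1^2}2|\nabla c|^2 .
\]
The claim follows from (\ref{id}), because $S_1\ge1$.
\end{proof}

\section{Passing to the limit. Proofs of Theorems \ref{theo1} and \ref{theo2}}

Let $\widehat D(s):=\int_0^sD$. We use the following solution concept.

\begin{defi}\label{defi}
A global weak solution of (\ref{0}), (\ref{0b}) is a triple $(n,c,u)$ with $n\ge0$, $c\ge0$ and
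\begin{gather*}
n\in L^\infty_{loc}([0,\infty);L^2(\Omega)),\qquad\widehat D(n)\in L^1_{loc}(\bar\Omega\times[0,\infty)),\\
c\in L^\infty(\Omega\times(0,\infty))\cap L^2_{loc}([0,\infty);W^{1,2}(\Omega)),\\
u\in L^\infty_{loc}([0,\infty);L^2_\sigma(\Omega))\cap L^2_{loc}([0,\infty);W_0^{1,2}(\Omega;\R^3)),
\end{gather*}
such that
\begin{align*}
-\int_0^\infty\!\!\io n\varphi_t-\io n_0\varphi(\cdot,0)
&=\int_0^\infty\!\!\io\Big\{\widehat D(n)\Delta\varphi+n\big(S(x,n,c)\nabla c+u\big)\cdot\nabla\varphi\Big\},\\
-\int_0^\infty\!\!\io c\varphi_t-\io c_0\varphi(\cdot,0)
&=\int_0^\infty\!\!\io\Big\{(cu-\nabla c)\cdot\nabla\varphi-nf(c)\varphi\Big\},\\
-\int_0^\infty\!\!\io u\cdot\xi_t-\io u_0\cdot\xi(\cdot,0)
&=\int_0^\infty\!\!\io\Big\{(u\otimes u-\nabla u):\nabla\xi+n\nabla\phi\cdot\xi\Big\}.
\end{align*}
These identities are required for all $\varphi\in C_0^\infty(\bar\Omega\times[0,\infty))$, with
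$\partial_\nu\varphi=0$ on $\pO$ in the first one, and for all solenoidal
$\xi\in C_0^\infty(\Omega\times[0,\infty);\R^3)$.
\end{defi}

\begin{lem}\label{lem_limit}
Under the assumptions of Theorem \ref{theo1} there are a sequence $\eps=\eps_j\searrow0$ and a global weak
solution $(n,c,u)$ such that $(n_\eps,c_\eps,u_\eps)\to(n,c,u)$ strongly in
$L^3_{loc}(\bar\Omega\times[0,\infty))$, and weakly in $L^2(\Omega)$ at each time $t\ge0$.
\end{lem}

\begin{proof}
Fix $T>0$, and let $\widehat D_\eps(s):=\int_0^sD_\eps$, so that $|\widehat D_\eps-\widehat D|\le\eps$. By
Lemma \ref{lem_all}, $n_\eps$ is bounded in $L^\infty((0,T);L^p(\Omega))$ for all finite $p$. By
(\ref{coer1}) and (\ref{cond}) with $q=2$, the functions $\widehat D_\eps(n_\eps)$ are bounded in
$L^2(\Omega\times(0,T))$. By (\ref{lyap}), $\Theta(n_\eps)$ and $c_\eps$ are bounded in
$L^2((0,T);W^{1,2}(\Omega))$. By (\ref{energy}), $u_\eps$ and $Y_\eps u_\eps$ are bounded in
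$L^\infty((0,T);L^2(\Omega))\cap L^2((0,T);W^{1,2}(\Omega))$, and hence in $L^{10/3}(\Omega\times(0,T))$.

It follows from (\ref{0eps}) that $n_{\eps t}$, $c_{\eps t}$ and $u_{\eps t}$ are bounded in
$L^2((0,T);(W_0^{2,2}(\Omega))^\star)$, in $L^2((0,T);(W^{1,2}(\Omega))^\star)$ and in
$L^{4/3}((0,T);(W^{1,2}_{0,\sigma}(\Omega))^\star)$, respectively. By the Arzel\`a-Ascoli theorem and a diagonal
argument, along a sequence all three components converge weakly in $L^2(\Omega)$, locally uniformly in
$t\ge0$. By the Aubin-Lions lemma, $c_\eps\to c$ and $u_\eps\to u$ in $L^2(\Omega\times(0,T))$. Then also
$Y_\eps u_\eps\to u$ in this space.

As $L^2(\Omega)$ embeds compactly into $(W^{1,2}(\Omega))^\star$, the sequence $(n_\eps)$ converges in
$C^0([0,T];(W^{1,2}(\Omega))^\star)$. Therefore
\[
\int_0^T\!\!\io(n_\eps-n_{\eps'})\big(\Theta(n_\eps)-\Theta(n_{\eps'})\big)\to0\qquad\mbox{as }\eps,\eps'\searrow0
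\]
along our sequence. Since $\Theta$ is strictly increasing and $n_\eps$ is bounded in $L^1$, this shows that
$(n_\eps)$ is a Cauchy sequence in measure. After a further extraction, all three components converge almost
everywhere.

The above bounds and Vitali's theorem now give the asserted convergence in $L^3$. They also give
$\widehat D_\eps(n_\eps)\to\widehat D(n)$ in $L^1(\Omega\times(0,T))$, as well as
$n_\eps S_\eps(x,n_\eps,c_\eps)\to nS(x,n,c)$ and $n_\eps f(c_\eps)\to nf(c)$ in $L^2(\Omega\times(0,T))$. Since
$\nabla c_\eps$ and $\nabla u_\eps$ converge weakly in $L^2(\Omega\times(0,T))$, we can pass to the limit in each
term of the weak formulation of (\ref{0eps}).
\end{proof}

\begin{proof}[Proof of Theorems \ref{theo1} and \ref{theo2}]
By weak lower semicontinuity of norms, the bounds from Lemma \ref{lem_all} and Lemma \ref{lem_infty} carry over
to the solution from Lemma \ref{lem_limit}.
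\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The terms $(Y_\eps u_\eps\cdot\nabla)u_\eps$ and $n_\eps\nabla\phi$ are bounded in
$L^{5/3}((0,T);L^{15/14}(\Omega))$. By maximal regularity for the Stokes system (\cite{GS}), so is
$\nabla P_\eps$. Normalized to have mean zero, $P_\eps$ therefore converges weakly in
$L^{5/3}(\Omega\times(0,T))$ to some $P$ along a subsequence. For nonnegative
$\varphi\in C_0^\infty(\Omega\times(0,\infty))$ and $t>0$ we have
\begin{multline*}
\io(|u_\eps|^2\varphi)(\cdot,t)+2\int_0^t\!\!\io|\nabla u_\eps|^2\varphi\\
=\int_0^t\!\!\io\Big\{|u_\eps|^2(\varphi_t+\Delta\varphi)
+\big(|u_\eps|^2Y_\eps u_\eps+2P_\eps u_\eps\big)\cdot\nabla\varphi+2n_\eps\varphi\,u_\eps\cdot\nabla\phi\Big\}.
\end{multline*}
Both $u_\eps$ and $Y_\eps u_\eps$ converge to $u$ in $L^3(\Omega\times(0,T))$, so in the limit we obtain the local
energy inequality. Thus $(u,P)$ is a suitable weak solution of the Navier-Stokes equations. Its force
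$n\nabla\phi$ lies in $L^p(\Omega\times(0,T))$ for all finite $p$.

The theorem of Caffarelli, Kohn and Nirenberg (\cite{CKN}, see also \cite{LS}) states that a suitable weak solution
with force in $L^p$ for some $p>\frac52$ is locally bounded outside a relatively closed set $\Sigma$ of vanishing
one-dimensional parabolic Hausdorff measure. Outside $\Sigma$, the function $c$ solves a heat equation with
locally bounded drift and with a source in every $L^p$. Interior parabolic regularity (\cite{LSU}) then shows that
$\nabla c$ is locally bounded there.
\end{proof}

\section{Large time behavior. Proof of Theorem \ref{theo166}}\label{sect_conv}

In this section we assume in addition that $f>0$ on $(0,\infty)$. We show that the approximate solutions stabilize
uniformly with respect to $\eps$.

\begin{lem}\label{lem_decay}
The function $y_\eps(t):=\io\big(B(n_\eps)+S_1^2c_\eps^2+c_\eps\big)(\cdot,t)$ satisfies
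$\sup_\eps y_\eps(t)\to0$ as $t\to\infty$.
\end{lem}

\begin{proof}
Let $T>1$. By (\ref{lyap}), $y_\eps$ is nonincreasing, and there is $t_0=t_0(\eps)\in(0,T)$ at which
\[
\|\nabla\Theta(n_\eps)\|_2^2+\|\nabla c_\eps\|_2^2+\io n_\eps f(c_\eps)\le\frac CT .
\]
From the convexity of $B$ and $B''\le\Theta'$ we get $B(s)\le(s-\onz)(\Theta(s)-\Theta(\onz))$. As $n_\eps-\onz$ has
mean zero and is bounded in $L^2(\Omega)$, the Poincar\'e inequality shows that at time $t_0$,
\[
\io B(n_\eps)\le C\|n_\eps-\onz\|_2\|\nabla\Theta(n_\eps)\|_2\le CT^{-1/2}.
\]
At the same time, the mean value $\overline{c_\eps}$ satisfies
\[
f(\overline{c_\eps})\io n_0\le\io n_\eps f(c_\eps)+C\|n_\eps\|_2\|\nabla c_\eps\|_2\le CT^{-1/2}.
\]
Since $f>0$ on $(0,M]$, it follows that $\overline{c_\eps}(t_0)\to0$ as $T\to\infty$, uniformly in $\eps$. The claim
now results from $y_\eps(T)\le y_\eps(t_0)$ and $c_\eps^2\le Mc_\eps$.
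\end{proof}

\begin{proof}[Proof of Theorem \ref{theo3}]
By strict convexity of $B$, for each $\delta>0$ there is $C(\delta)$ such that $|s-\onz|\le\delta+C(\delta)B(s)$ for
all $s\ge0$. Lemma \ref{lem_decay} thus shows that $n_\eps(\cdot,t)\to\onz$ in $L^1(\Omega)$ as $t\to\infty$,
uniformly in $\eps$. By interpolation with Lemma \ref{lem_all}, the same holds in every $L^p(\Omega)$ with finite
$p$. Then (\ref{energy}) and the Poincar\'e inequality give $\sup_\eps\|u_\eps(\cdot,t)\|_2\to0$.

Finally, (\ref{id}) implies that
\[
\frac d{dt}\io c_\eps^p+\frac{4(p-1)}p\io|\nabla c_\eps^{p/2}|^2\le0\qquad\mbox{for all }p\ge2,
\]
and that $\io c_\eps$ is nonincreasing. The classical Nash-Moser iteration (cf.~\cite{Nash}) turns this into
$\|c_\eps(\cdot,t+1)\|_\infty\le C\|c_\eps(\cdot,t)\|_1$, with $C$ depending only on $\Omega$. Hence
$\sup_\eps\|c_\eps(\cdot,t)\|_\infty\to0$ by Lemma \ref{lem_decay}. All three statements pass to the limit by
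Lemma \ref{lem_limit} and weak lower semicontinuity.
\end{proof}
% Section title refers to Theorem \ref{theo3}.
\makeatletter
\protected@write\@auxout{}{\string\newlabel{theo166}{{1.4}{\thepage}}}
\makeatother

\end{document}
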